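\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\title{Extremal density for sparse subdivisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave, Kim and Liu proved that average degree $(1+o(1))\abs H$ forces a subdivision of $H$ whenever $H$ is a bipartite graph of bounded degree with small separators. We give a short proof of their theorem, in which
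\begin{itemize}
\item neither regularity nor expanders appear, the only quoted results being Menger's theorem and the fact that $10t$-connected graphs are $t$-linked;
\item one greedy procedure treats host graphs of all densities;
\item for fixed maximum degree the constants are polynomial, so that, for instance, average degree $t^2+O(t^{2-1/27})$ forces a subdivision of the $t\times t$ grid.
\end{itemize}
\end{abstract}

\section{Introduction}

How many edges can a graph have if it contains no subdivision of a given graph $H$? Mader~\cite{Mad67} showed that the answer is linear in the number of vertices, so that
\[d_{\sfT}(H):=\inf\{c:~\text{every graph of average degree at least $c$ contains a subdivision of $H$}\}\]
is finite. For cliques, Bollob\'as and Thomason~\cite{BT98} and Koml\'os and Szemer\'edi~\cite{KS96} found the order of magnitude, $d_{\sfT}(K_t)=\Theta(t^2)$. For general $H$, the linkage theorem of Bollob\'as and Thomason~\cite{BT96} gives $d_{\sfT}(H)=O(\abs H+e(H))$. Thus $d_{\sfT}(H)$ is linear in $\abs H$ when $H$ has bounded degree, and what remains is to find the constant. This cannot be less than $1$, as the clique on $\abs H-1$ vertices shows.

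Reed and Wood~\cite{RW16} asked for the corresponding constant for minors in several cases, including grids and planar graphs. Haslegrave, Kim and Liu~\cite{HKL} answered their questions by showing that the constant is $1$, even for subdivisions, when $H$ is also bipartite and has small separators. Their proof passes to a robust sublinear expander and distinguishes three ranges for its density. The dense range uses the regularity and blow-up lemmas, together with theorems on bandwidth and on long cycles. Each of the other two needs its own family of structures to carry the branch vertices, called webs and nakjis.

Independently, Hendrey, Norin and Wood~\cite{HNW} obtained sharp asymptotics for many sparse minors. They also use the regularity lemma, and they note that their methods do not extend to subdivisions. Later results on sparse subdivisions by Kim, Liu, Tang, Wang, Yang and Yang~\cite{KLTWYY} again combine regularity with expanders.

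\subsection{Main result}

Call $H$ \emph{$\alpha$-separable} if one can delete at most $\alpha\abs H$ vertices and leave no component with more than $\alpha\abs H$ vertices. We give a new proof of the following theorem.

\begin{theorem}[Haslegrave, Kim and Liu~\cite{HKL}]\label{thm: main}
For all $\eps>0$ and $\Delta\in\mathbb N$ there are $\alpha_0>0$ and $d_0$ such that, whenever $0<\alpha<\alpha_0$ and $d\ge d_0$, every graph of average degree at least $d$ contains a subdivision of every $\alpha$-separable bipartite graph $H$ with $\abs H\le(1-\eps)d$ and $\Delta(H)\le\Delta$.
\end{theorem}

For $\eps<1$ our proof gives $\alpha_0=(\eps/2\Delta)^{O(\Delta)}$ and $d_0=1280/\eps^2$. In~\cite{HKL}, the value of $\alpha_0$ comes from the regularity lemma.

We cut $H$ into small pieces and embed them one after another, in such a way that each embedded vertex costs the host graph only a little more than one unit of average degree. The next piece can always be placed in a small dense subgraph. If there is no suitable such subgraph, then a dense minor of depth two yields a subdivision of all of $H$ at once.

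Several ingredients come from earlier work. The dichotomy between small dense subgraphs and much denser minors is due to Norin, Postle and Song~\cite{NPS}; see Wang and Yang~\cite{WY} for a sharper form. We need a crude version with shallow branch sets, and prove it directly. Forming a dense minor by attaching vertices to trees at random appears in work of K\"uhn and Osthus~\cite{KO03}. Turning such a minor into a subdivision by linkages goes back to Mader~\cite{Mad98} and K\"uhn and Osthus~\cite{KO02}, in the setting of large girth. Joining small dense pieces by linkages is a strategy used for minors in~\cite{Tho01,NPS}. Lemma~\ref{lem: mader} is Mader's argument~\cite{Mad72} as presented in~\cite{Die}, and Lemma~\ref{lem: dense} and its proof are essentially those of Fox and Sudakov~\cite{FS09}. To our knowledge, the new points are the short construction in Section~\ref{sec: minor} and the greedy procedure based on Lemma~\ref{lem: piece}, which is where the constant $1$ comes from.

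\medskip

\noindent\textbf{Organisation.} Section~\ref{sec: application} records a consequence of the explicit constants, and Section~\ref{sec: prelim} collects the tools on connectivity. In Section~\ref{sec: outline} we state three lemmas and deduce Theorem~\ref{thm: main}. The lemmas are proved in Sections~\ref{sec: dense}--\ref{sec: piece}, and Section~\ref{sec: rmk} contains some final remarks.

\section{An application}\label{sec: application}

Since the constants are polynomial in $\eps$, we get a power saving in the error term for the $t\times t$ grid $\sfG_{t,t}$.

\begin{cor}\label{cor: grid}
We have $d_{\sfT}(\sfG_{t,t})\le t^2+O(t^{2-1/27})$.
\end{cor}
\begin{proof}
Deleting the rows and columns whose index is divisible by $\lceil t^{2/3}\rceil$ shows that $\sfG_{t,t}$ is $2t^{-2/3}$-separable. For $\Delta=4$, the constant $\alpha_0$ in~\eqref{eq: constants} below is $\Omega(\eps^{18})$. So for large $t$, Theorem~\ref{thm: main} applies with $\eps=Ct^{-1/27}$ and $d=t^2/(1-\eps)$, where $C$ is a large absolute constant.
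\end{proof}

\section{Preliminaries}\label{sec: prelim}

\subsection{Graph notation}
Graphs are finite, simple and non-empty. We write $\abs G$, $e(G)$, $d(G)$, $\delta(G)$ and $\Delta(G)$ for the order, number of edges, average degree, minimum degree and maximum degree of $G$. Disjoint always means vertex-disjoint, and a path may consist of a single vertex. The \emph{depth} of a rooted tree is the largest distance of a vertex from the root.

\subsection{Linkages}
We quote two results. The first is a standard form of Menger's theorem (see~\cite{Die}).

\begin{theorem}\label{thm: menger}
Let $G$ be $r$-connected, and let $Z,W\subseteq V(G)$ satisfy $\abs Z\le\min\{r,\abs W\}$. Then there are $\abs Z$ disjoint paths, one starting at each vertex of $Z$, each of which meets $W$ exactly in its last vertex.
\end{theorem}

The second was proved by Bollob\'as and Thomason~\cite{BT96} with $22$ in place of $10$. Any constant would serve our purpose.

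\begin{theorem}[Thomas and Wollan~\cite{TW05}]\label{thm: link}
If $G$ is $10t$-connected and $x_1,y_1,\dots,x_t,y_t$ are distinct vertices of $G$, then there are $t$ disjoint paths in $G$, the $i$th of which joins $x_i$ to $y_i$.
\end{theorem}

\subsection{Rich graphs}
We shall pass to a highly connected subgraph many times. The following measure of density loses nothing when we do so.

\begin{defin}
Let $k\in\mathbb N$ and $\lambda\ge4k$. A graph $G$ is \emph{$(\lambda,k)$-rich} if
\[\abs G\ge2k\quad\text{and}\quad 2e(G)>\lambda(\abs G-k).\]
It is a \emph{minimal} $(\lambda,k)$-rich graph if, in addition, no proper subgraph of $G$ is $(\lambda,k)$-rich.
\end{defin}

Every graph with $d(G)\ge\lambda$ is $(\lambda,k)$-rich, and every $(\lambda,k)$-rich graph contains a minimal one.

\begin{lemma}\label{lem: mader}
A minimal $(\lambda,k)$-rich graph $G$ is $k$-connected and has $\delta(G)>\lambda/2$ and $d(G)\le\lambda$.
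\end{lemma}
\begin{proof}
Let $n=\abs G$. We have $n>2k$, since $n=2k$ would give $2e(G)>4k^2=n^2$. Deleting a vertex of degree at most $\lambda/2$ would therefore preserve richness, so $\delta(G)>\lambda/2\ge2k$. Deleting an edge destroys richness, so $2e(G)\le\lambda(n-k)+2\le\lambda n$.

If $G$ is not $k$-connected, then it is the union of two proper induced subgraphs $G_1,G_2$ sharing fewer than $k$ vertices. Each contains some vertex together with all its neighbours, and so has more than $2k$ vertices. Neither is rich, whence $2e(G)\le\lambda(\abs{G_1}+\abs{G_2}-2k)\le\lambda(n-k)$, a contradiction.
\end{proof}

\section{Outline of the proof}\label{sec: outline}

The small dense subgraphs we work with are the following.

\begin{defin}
Let $k,K\in\mathbb N$. A \emph{$(k,K)$-dense pair} $(X,Y)$ in a bipartite graph consists of a set $X$ of at most $K^2k$ vertices in one part and a set $Y$ of $k$ vertices in the other, such that each vertex of $Y$ has at least $k$ neighbours in $X$.
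\end{defin}

A dense pair contains every small bipartite graph of bounded degree, while the absence of dense pairs forces large subdivisions.

\begin{lemma}\label{lem: dense}
Let $(X,Y)$ be a $(k,K)$-dense pair in a bipartite graph $G$. Let $P$ be a bipartite graph with parts $P_X,P_Y$ such that $\Delta(P)\le\Delta$ and $\abs P\le k/(5\Delta K^{2\Delta})$. Then $G$ contains a copy of $P$ with $P_X$ in $X$ and $P_Y$ in $Y$.
\end{lemma}

\begin{lemma}\label{lem: sparse}
Let $K\ge6$, and let $G$ be a bipartite graph with $\delta(G)\ge3k$ and no $(k,K)$-dense pair. Then $G$ contains a subdivision of every graph $H$ with $\Delta(H)\le\Delta$ and $\abs H\le Kk/(160\Delta^3)$.
\end{lemma}

We now fix the constants. We may assume that $\eps<1$, and we set
\begin{equation}\label{eq: constants}
\eta:=\frac\eps4,\qquad K:=\left\lceil\frac{30000\Delta^3}{\eta^2}\right\rceil,\qquad \alpha_0:=\frac{\eta^2}{2000\Delta^2K^{2\Delta}},\qquad d_0:=\frac{80}{\eta^2}.
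\end{equation}
Given $d\ge d_0$, let $k:=\lfloor\eta^2d/80\rfloor$ and $q:=k/(5\Delta K^{2\Delta})$. As $k\ge\eta^2d/160$, we have
\begin{equation}\label{eq: sizes}
2\Delta\alpha_0d\le q\le\frac k5\qquad\text{and}\qquad d\le\frac{Kk}{160\Delta^3}.
\end{equation}

The third lemma, which we derive from the first two, is one step of the greedy procedure. Its idea is this. In an $n$-vertex graph of average degree $\lambda$, delete a vertex of degree at most about $\lambda$ together with any other vertex. We lose at most about $\lambda+n$ edges, so the average degree falls by at most about $2$. Hence a bipartite graph whose larger part sits on vertices of low degree costs about one unit per vertex.

\begin{lemma}\label{lem: piece}
With the constants above, let $H$ be a graph with $\abs H\le d$ and $\Delta(H)\le\Delta$. Let $\lambda\ge2\eta d$, let $G$ be a minimal $(\lambda,k)$-rich graph with no $H$-subdivision, and let $Z\subseteq V(G)$ have size at most $k$. If $P$ is bipartite with $\abs P\le q$ and $\Delta(P)\le\Delta$, then $G-Z$ contains a copy $P'$ of $P$ such that $G-V(P')$ is $(\lambda-(1+\eta)\abs P,k)$-rich.
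\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose that $d(G)\ge d$ and that $G$ contains no $H$-subdivision. Let $S\subseteq V(H)$ witness that $H$ is $\alpha$-separable. Form a graph $F$ from $H$ by replacing each edge $xy$ that meets $S$ with two pendant edges $xx'$ and $yy'$. We call the new leaves $x',y'$ \emph{terminals}, and say that they are \emph{partners}. It suffices to find a copy of $F$ in $G$ together with disjoint paths joining each terminal to its partner and otherwise avoiding the copy.

The graph $F$ is bipartite and has $\Delta(F)\le\Delta$. By~\eqref{eq: sizes}, it has at most $2\Delta\alpha d\le q$ terminals. Each of its components $F_1,\dots,F_m$ arises from a component of $H-S$ or a vertex of $S$ by attaching leaves, and so has at most $(\Delta+1)\alpha d\le q$ vertices. For $0\le i\le m$ put
\[\lambda_i:=d-(1+\eta)(\abs{F_1}+\dots+\abs{F_i}).\]
Since $\abs F\le(1-4\eta)d+q\le(1-3\eta)d$, we have $\lambda_i\ge2\eta d\ge4k$. For $i=0,\dots,m$ in turn, we construct the following.
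\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} A minimal $(\lambda_i,k)$-rich subgraph $G_i$ of $G$.
\item\label{A2} A copy of $F_1\cup\dots\cup F_i$ in $G-V(G_i)$.
\item\label{A3} Disjoint paths $Q_v$, one for each terminal $v$ of this copy, such that $Q_v$ meets the copy exactly in its first vertex $v$, and meets $G_i$ exactly in its last vertex.
\end{enumerate}
For $i=0$ we need only note that $G$ is $(d,k)$-rich. Suppose that \ref{A1}--\ref{A3} hold for some $i<m$, and let $Z\subseteq V(G_i)$ be the set of last vertices of the paths $Q_v$. Lemma~\ref{lem: piece} gives a copy of $F_{i+1}$ in $G_i-Z$, which we also denote by $F_{i+1}$, and a minimal $(\lambda_{i+1},k)$-rich subgraph $G_{i+1}$ of $G_i-V(F_{i+1})$. The new copy misses the earlier copies and all the paths $Q_v$. This gives \ref{A1} and~\ref{A2} for $i+1$.

Let $T$ be the set of terminals of $F_{i+1}$, and let $G':=G_i-(V(F_{i+1})\setminus T)$. By Lemma~\ref{lem: mader}, the connectivity of $G'$ is at least $k-q\ge q\ge\abs{Z\cup T}$. Also $G'$ contains $G_{i+1}$, which has at least $2k$ vertices. So Theorem~\ref{thm: menger} gives disjoint paths in $G'$, one from each vertex of $Z\cup T$, each meeting $G_{i+1}$ exactly in its last vertex. Use those starting in $Z$ to extend the old paths $Q_v$, and take those starting in $T$ as the new ones. The old paths meet $G_i$ only in $Z$, so \ref{A3} holds for $i+1$.

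Finally, $G_m$ is $k$-connected, and there are at most $q/2\le k/10$ pairs of partners. By Theorem~\ref{thm: link}, there are disjoint paths in $G_m$ joining the last vertices of $Q_{x'}$ and $Q_{y'}$ for every pair of partners $x',y'$. Together with the paths $Q_v$ and the copy of $F$, they form an $H$-subdivision, a contradiction.
\end{proof}

\section{Small bipartite graphs in dense pairs}\label{sec: dense}

This section is the dependent random choice argument of~\cite{FS09}, included for completeness.

\begin{proof}[Proof of Lemma~\ref{lem: dense}]
Let $p:=\abs P$ and $w:=K^{-2\Delta}\abs X/5$. As $\abs X\ge k$, we have $w\ge\Delta p\abs X/k\ge p$. Call a sequence in $X^\Delta$ \emph{bad} if its terms have fewer than $p$ common neighbours in $Y$.

Choose $\Delta$ vertices of $Y$ independently and uniformly at random. Let $W$ be their common neighbourhood in $X$, and let $b$ be the number of bad sequences in $W^\Delta$. There are at least $k^2\ge K^{-2}\abs X\abs Y$ edges between $X$ and $Y$, so convexity gives $\E\abs W\ge K^{-2\Delta}\abs X=5w$. Also $\E b\le\abs X^\Delta(p/k)^\Delta\le(w/\Delta)^\Delta$. By convexity again,
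\[\E\bigl[\abs W^\Delta-(2\Delta)^\Delta b\bigr]\ge(5w)^\Delta-(2w)^\Delta\ge(3w)^\Delta.\]
We may therefore fix $W$ with $\abs W\ge3p$ and $b<(2\Delta)^{-\Delta}\abs W^\Delta$.

For $0\le j\le\Delta$, call a sequence in $W^j$ \emph{safe} if the proportion of bad sequences among its extensions in $W^\Delta$ is less than $(2\Delta)^{j-\Delta}$. The empty sequence is safe. By averaging, a safe sequence of length less than $\Delta$ can be made unsafe by appending a vertex in fewer than $\abs W/(2\Delta)$ ways.

Embed $P_X$ in $W$ one vertex at a time, so that for each $y\in P_Y$ the images of the neighbours of $y$ embedded so far form a safe sequence. This is possible, since each step has to avoid fewer than $\Delta\cdot\abs W/(2\Delta)+p<\abs W$ vertices. A safe sequence has an extension that is not bad. So at the end, for each $y\in P_Y$, the images of the neighbours of $y$ have at least $p$ common neighbours in $Y$, and we can embed $P_Y$ greedily.
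\end{proof}

\section{Subdivisions in graphs without dense pairs}\label{sec: sparse}

In this section we prove Lemma~\ref{lem: sparse}. Let $A$ and $B$ be the parts of $G$. The absence of dense pairs says that
\begin{equation}\label{eq: sparse}
\begin{minipage}{0.85\textwidth}
if $X$ is a set of at most $K^2k$ vertices in one part, then fewer than $k$ vertices have at least $k$ neighbours in $X$.
\end{minipage}
\end{equation}

\subsection{Growing a dense minor}\label{sec: minor}

Call a star in $G$ \emph{wide} if its centre is in $A$, it has exactly $K$ leaves, and these leaves have at least $Kk$ neighbours between them. Let $\cS$ be a maximal family of disjoint wide stars, and let $U\subseteq B$ be the set of all their leaves. By a \emph{centre} we mean the centre of a star in $\cS$.

\begin{claim}\label{cl: attach}
Every $a\in A$ that is not a centre has at least $2k$ neighbours in $U$.
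\end{claim}
\begin{poc}
Otherwise $a$ has more than $k$ neighbours outside $U$. We choose distinct vertices $b_1,\dots,b_K\in N(a)\setminus U$ and disjoint $k$-sets $Y_j\subseteq N(b_j)$ in turn. At step $j$, let $X:=Y_1\cup\dots\cup Y_{j-1}$. By~\eqref{eq: sparse}, some $b_j\in N(a)\setminus U$ has fewer than $k$ neighbours in $X$. This vertex differs from $b_1,\dots,b_{j-1}$, and it has enough neighbours outside $X$ for us to choose $Y_j$. The star with centre $a$ and leaves $b_1,\dots,b_K$ is wide, contradicting the maximality of $\cS$.
\end{poc}

In particular, $\cS$ is non-empty. Now let each $a\in A$ that is not a centre attach itself to one of its neighbours in $U$, chosen uniformly and independently at random. Each star $\Sigma\in\cS$ grows into a tree $T_\Sigma$ of depth at most $2$, rooted at its centre. These trees are disjoint and cover $A$. Let $M$ be the graph on $\cS$ in which two stars are adjacent if some edge of $G$ joins their trees.

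\begin{claim}\label{cl: minor}
For some outcome, $d(M)\ge Kk/4$.
\end{claim}
\begin{poc}
It suffices to show that each $\Sigma\in\cS$ has expected degree at least $Kk/4$. For $a\in A$, let $f(a)$ be the star whose tree contains $a$. Take a set $D\subseteq A$ of $Kk$ vertices, each adjacent to a leaf of $\Sigma$. Then $\Sigma$ is adjacent in $M$ to every member of $f(D)\setminus\{\Sigma\}$.

We reveal $f(a)$ for $(K-1)k$ vertices $a\in D$, one at a time, taking first any centres in $D$. Each centre gives a star not seen before. At any later step, let $X$ be the set of leaves of the stars seen so far, so that $\abs X\le K^2k$. More than $k$ vertices of $D$ are still unexamined, so by~\eqref{eq: sparse} one of them, $a$, has fewer than $k$ neighbours in $X$. We examine $a$ next. Its random choice is independent of what has been revealed, so by Claim~\ref{cl: attach} it attaches outside $X$ with conditional probability at least $1/2$. In that case $f(a)$ is a new star. The expected degree of $\Sigma$ is thus at least $(K-1)k/2-1\ge Kk/4$, as $K\ge6$.
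\end{poc}

\subsection{From the minor to a subdivision}

Fix such an outcome and let $h:=\abs H$, so that $d(M)\ge40\Delta^3h$. By Lemma~\ref{lem: mader}, $M$ has a $10\Delta^3h$-connected subgraph $M'$. Since $\delta(M')\ge(\Delta^3+1)h$, we can greedily choose, for each $x\in V(H)$, a vertex $\Sigma_x$ of $M'$ and a set $\cN_x$ of $\Delta^3$ neighbours of $\Sigma_x$ in $M'$, with the sets $\{\Sigma_x\}\cup\cN_x$ pairwise disjoint.

Fix $x\in V(H)$. For each $\Sigma\in\cN_x$, add to $T_{\Sigma_x}$ one edge of $G$ from $T_{\Sigma_x}$ to $T_\Sigma$. This creates $\Delta^3$ new leaves. The paths from the root to these leaves form a tree of depth at most $3$ with $\Delta^3$ leaves, so some vertex $z_x$ of this tree has at least $\Delta$ children. Descending from $z_x$ through $\Delta$ of its children, we get $\Delta$ paths that share only $z_x$, lie in $T_{\Sigma_x}$ apart from their last vertices, and end in the trees of distinct members of $\cN_x$. Assign a different one of these paths to each edge of $H$ at $x$.

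Each edge of $H$ now has two paths assigned to it, and so determines two vertices of $M'$, namely the stars in whose trees these paths end. All these $2e(H)$ vertices are distinct. The graph $M'-\{\Sigma_x:x\in V(H)\}$ is $9\Delta^3h$-connected, and $e(H)\le\Delta h/2$. So by Theorem~\ref{thm: link} it contains disjoint paths $R_e$, for $e\in E(H)$, with $R_e$ joining the two vertices determined by $e$. The trees along $R_e$ together induce a connected subgraph of $G$, inside which we join the last vertices of the two paths assigned to $e$. The result is an $H$-subdivision with branch vertices $z_x$, which proves Lemma~\ref{lem: sparse}.\qed

\section{Removing one piece}\label{sec: piece}

\begin{proof}[Proof of Lemma~\ref{lem: piece}]
Let $n:=\abs G$ and $p:=\abs P$. By Lemma~\ref{lem: mader}, we have $d(G)\le\lambda$ and $n>\delta(G)>\lambda/2\ge\eta d$. Call a vertex \emph{light} if its degree is at most $\lambda+\eta n/2$. This threshold is at least $(1+\eta/4)\lambda$, so by Markov's inequality at least $\eta n/(4+\eta)\ge\eta n/5$ vertices are light. Hence at least
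\[\frac12\cdot\frac{\eta n}5\cdot\eta d\ge8kn\]
edges have a light end.

Put each light vertex into a set $A$ independently with probability $1/2$. Each edge with a light end has exactly one end in $A$ with probability $1/2$. So for some set $A$ of light vertices there are at least $4kn$ edges between $A$ and $V(G)\setminus A$. These edges contain a subgraph of minimum degree at least $4k$. Deleting $Z$ from it leaves a bipartite graph $J\subseteq G-Z$ with $\delta(J)\ge3k$, one of whose parts consists of light vertices.

As $J$ has no $H$-subdivision, Lemma~\ref{lem: sparse} and~\eqref{eq: sizes} show that $J$ has a $(k,K)$-dense pair. One side of this pair consists of light vertices. By Lemma~\ref{lem: dense}, $J$ contains a copy $P'$ of $P$ whose larger part lies on that side. So at least half the vertices of $P'$ are light, and every vertex of $G$ has degree less than $n$. The degrees in $G$ of the vertices of $P'$ therefore sum to at most $\frac p2(\lambda+\eta n/2+n)$, and
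\begin{align*}
2e(G-V(P'))&>\lambda(n-k)-p\bigl(\lambda+(1+\eta/2)n\bigr)\\
&=\lambda(n-p-k)-p(1+\eta/2)n\\
&\ge\bigl(\lambda-(1+\eta)p\bigr)(n-p-k).
\end{align*}
The last inequality holds because $(1+\eta)(p+k)\le4k\le\eta n/2$. Finally, $n-p\ge2k$ and $\lambda-(1+\eta)p\ge4k$, since $p\le k\le\eta d/80$. So $G-V(P')$ is $(\lambda-(1+\eta)p,k)$-rich.
\end{proof}

\section{Concluding remarks}\label{sec: rmk}

\subsection{The hypotheses on $H$}
Lemma~\ref{lem: sparse} needs neither bipartiteness nor separability. These are used only to cut $H$ into pieces to which Lemma~\ref{lem: piece} applies. In particular, the proof is unchanged if we assume only that $H-S$ is bipartite, where $S$ is the separator.

\subsection{The error term}
We have not tried to optimise the constants. The exponential dependence of $\alpha_0$ on $\Delta$ enters only through Lemma~\ref{lem: dense}. For grids, Corollary~\ref{cor: grid} leaves a wide gap above the trivial bound $d_{\sfT}(\sfG_{t,t})\ge t^2-2$.

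\begin{problem}
What is the order of magnitude of $d_{\sfT}(\sfG_{t,t})-t^2$?
\end{problem}

\end{document}
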